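\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\elw}{\operatorname{elw}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Rational chains over arbitrary fields]{Rational chains on Fano complete intersections over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^n$ be defined over an arbitrary field by equations whose degrees add up to at most $n$. We prove that any two rational points of $X$ are joined by chains of rational curves of bounded degree, parameterized by a projective scheme on which the Euler characteristics of coherent sheaves have no common factor. The condition on the degrees is optimal. The classical argument by Tsen's theorem requires the squares of the degrees to add up to at most $n$.

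It follows that over any field of characteristic $p$ the two points become $R$-equivalent over an extension of separable degree prime to $p$, and that over a strongly $C_1^0$ field they become $R$-equivalent over extensions of coprime degrees.
\end{abstract}

\maketitle

\section{Introduction}

The following question is raised by Colliot-Th\'el\`ene in \cite{CT}.

\begin{ques}\label{ques}
Let $X$ be a smooth projective separably rationally connected variety over a $C_1$ field $F$. Are any two points of $X(F)$ $R$-equivalent, that is, joined by a chain of rational curves defined over $F$?
\end{ques}

For the function field of a curve $C$, this is the geometric problem behind the work of Tian and Zong on one-cycles \cite{TZ}. Their product trick regards a curve $C\to X$ and a constant map as two points of $X$ over $k(C)$. A chain joining these points is a chain of ruled surfaces, and it expresses $C$ as an integral combination of rational curves. The question on integral Hodge classes which motivated \cite{TZ} has recently been answered, see \cite{HW} and \cite{TX}. Much less is known about the chains themselves, even on complete intersections. The basic result is the following.

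\begin{thm}[\cite{Pir}; see also the proof of Proposition 7.2 of \cite{TZ}]\label{known}
Let $F$ be the function field of a complex curve or $\CC((t))$. Let $X\subset\PP^n_F$ be a smooth complete intersection of type $(d_1,\ldots,d_c)$ with $\sum d_j^2\leq n$. Then any two points of $X(F)$ are $R$-equivalent.
\end{thm}

The proof applies the $C_1$ property to a space of rational curves, and the quadratic bound is the natural limit of that method. Indeed, parameterized rational curves of degree $e$ on $X$ are described by $(n+1)(e+1)$ unknowns and by equations of total degree $\sum d_j(d_je+1)$. When $\sum d_j^2>n+1$ and $e$ is large, these numbers are in the range of general type.

We show that a different measure of the space of chains is trivial in the whole Fano range $\sum d_j\leq n$, and over every field. For a proper scheme $Y$ over a field, let $\elw(Y)$ be the greatest common divisor of the Euler characteristics of the coherent sheaves on $Y$. This is the index of Esnault, Levine and Wittenberg \cite{ELW}, \cite{Kol}.

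\begin{thm}\label{main}
For every $n$ there is an integer $e_0$ with the following property. Let $F$ be any field, and let $X\subset\PP^n_F$ be a closed subscheme defined by equations of degrees $d_1,\ldots,d_c\geq1$ with
\[
d_1+\ldots+d_c\leq n.
\]
Let $x,y\in X(F)$. Then there is a projective $F$-scheme $Y$ such that
\begin{enumerate}
\item $\elw(Y)=1$;
\item for every field $L\supset F$ with $Y(L)\neq\emptyset$, the points $x$ and $y$ are joined over $L$ by a chain of rational curves in $X$ of degree at most $e_0$.
\end{enumerate}
\end{thm}

Nothing is assumed about the singularities or the dimension of $X$. The theorem fails for $\sum d_j=n+1$, and (1) cannot be strengthened to the existence of a zero-cycle of degree one on $Y$ (Remark \ref{sharp}).

Write $A_0(X)$ for the Chow group of zero-cycles of degree zero. In positive characteristic the theorem has a consequence which holds over all fields.

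\begin{cor}\label{charp}
Let $X$ be as in Theorem \ref{main}, over a field $F$ of characteristic $p>0$.
\begin{enumerate}
\item Any two points of $X(F)$ become $R$-equivalent over a finite extension whose separable degree is prime to $p$.
\item If $F$ is perfect, then $A_0(X)\otimes\ZZ_{(p)}=0$.
\item If $F$ is perfect and its absolute Galois group is a pro-$p$ group, then $X(F)$ consists of exactly one $R$-equivalence class.
\end{enumerate}
\end{cor}

For the strongly $C_1^0$ fields of Wittenberg \cite{Wit} (Definition \ref{strong}), we obtain the conclusion of Question \ref{ques} for all Fano complete intersections, up to extensions of coprime degrees.

\begin{cor}\label{c10}
Let $X$ be as in Theorem \ref{main}, over a strongly $C_1^0$ field $F$. For any $x,y\in X(F)$, the degrees of the finite extensions over which $x$ and $y$ become $R$-equivalent have greatest common divisor $1$. Moreover, the degree map $CH_0(X)\to\ZZ$ is an isomorphism.
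\end{cor}

For zero-cycles on smooth rationally connected varieties over $\CC((t))$, see also \cite{Tia}.

The scheme $Y$ is a union of spaces of quasimaps with two marked points. These spaces are due to Jinzenji \cite{Jin} and to Ciocan-Fontanine and Kim \cite{CK}, and we use their toric description, for which see also \cite{Sai}. Euler characteristics on them are governed by the rational functions
\[
I_i(q)=\frac{\prod_{j}\prod_{k=1}^{d_ji}(1-q^k)}{\prod_{k=1}^{i}(1-q^k)^{n+1}},
\]
which are familiar from quantum $K$-theory \cite{GL}, \cite{Giv}. The new step is to reduce these functions modulo a prime $\ell$. All roots of unity of $\ell$-power order then collide at $q=1$, and $\prod_{k\leq m}(1-q^k)$ vanishes there to an order of size $m\log m$. Since this grows only slightly faster than $m$, an equation of degree $d$ costs as much as $d$ variables, where Tsen's count charges $d^2$. Since it does grow faster than $m$, a surplus of one variable outweighs all the error terms. This produces an Euler characteristic prime to $\ell$ when the degree of the chains is a large power of $\ell$.

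These results fall short of answering Question \ref{ques}. Function fields of complex curves are not strongly $C_1^0$, and over them we obtain only the local statement of Proposition \ref{product}. The proof also uses the equations of $X$, and it does not apply to an arbitrary rationally connected variety.

\section{Preliminaries}

\subsection{Rational chains and Euler characteristics}

\begin{defn}
Let $X\subset\PP^n_L$ be a closed subscheme and let $x,y\in X(L)$. A \emph{chain of rational curves} from $x$ to $y$ over $L$ is a sequence of $L$-morphisms $\phi_1,\ldots,\phi_r:\PP^1\to X$ with
\[
\phi_1(0)=x,\qquad \phi_i(\infty)=\phi_{i+1}(0)\quad(1\leq i<r),\qquad \phi_r(\infty)=y.
\]
Its \emph{degree} is $\sum\deg\phi_i^*\OO(1)$. The points $x$ and $y$ are \emph{$R$-equivalent} over $L$ if such a chain exists.
\end{defn}

Points which are $R$-equivalent have the same class in $CH_0(X)$.

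The number $\elw(Y)$ divides the degree of every closed point of $Y$, and $\elw(\emptyset)=0$. Following \cite{Wit}, we single out the fields over which a converse holds.

\begin{defn}\label{strong}
Let $\ell$ be a prime. A field $F$ is \emph{strongly $C_1^0$ at $\ell$} if, for every finite extension $L/F$, every proper $L$-scheme $Y$ with $\ell\nmid\elw(Y)$ has a closed point of degree prime to $\ell$. It is \emph{strongly $C_1^0$} if this holds for every $\ell$.
\end{defn}

We use two sources of such fields. Neither is needed for Theorem \ref{main}.

\begin{thm}[\cite{ELW}]\label{elw}
Let $F$ be the fraction field of a henselian discrete valuation ring with algebraically closed residue field $k$, and assume that $F$ has characteristic $0$. Then $F$ is strongly $C_1^0$ at every prime which is invertible in $k$.
\end{thm}

The second is a standard consequence of the Frobenius morphism. We give the proof.

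\begin{lem}\label{perfect}
A perfect field of characteristic $p>0$ is strongly $C_1^0$ at $p$.
\end{lem}

\begin{proof}
Finite extensions of a perfect field are perfect. So let $Y$ be proper over a perfect field $L$, and suppose that $p$ divides the degree of every closed point. We show that $p\mid\chi(Y,E)$ by induction on the dimension $r$ of the support of $E$. The case $r=0$ is the hypothesis.

For $r>0$, d\'evissage reduces us to $E=\OO_W$, with $W\subset Y$ integral of dimension $r$. The absolute Frobenius $\Phi:W\to W$ is finite of degree $p^r$. Hence in the Grothendieck group of coherent sheaves, $[\Phi_*\OO_W]-p^r[\OO_W]$ is a combination of sheaves with support of smaller dimension. By induction, $p\mid\chi(W,\Phi_*\OO_W)$. But $H^i(W,\Phi_*\OO_W)$ is $H^i(W,\OO_W)$ with its scalars twisted by an automorphism of $L$. So $\chi(W,\OO_W)=\chi(W,\Phi_*\OO_W)$ is divisible by $p$.
\end{proof}

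\subsection{The space of quasimaps with two marked points}\label{quasi}

Put $N=n+1$ and fix an integer $e\geq2$. Let $T$ be the split torus over $F$ whose character lattice $M$ has basis $\omega_1,\ldots,\omega_{e-1}$. Put
\[
\omega_0=\omega_e=0,\qquad \alpha_i=2\omega_i-\omega_{i-1}-\omega_{i+1}\quad(0<i<e).
\]
Thus the $\alpha_i$ are the columns of the Cartan matrix of type $A_{e-1}$, whose determinant is $e$. Consider the affine space of tuples
\[
(v,u)=(v_1,\ldots,v_{e-1},u_1,\ldots,u_{e-1}),\qquad v_i\in\mathbb{A}^N,\quad u_i\in\mathbb{A}^1.
\]
Let $T$ act on it so that the coordinates of $v_i$ have weight $\omega_i$ and $u_i$ has weight $\alpha_i$. Let $U$ be the open subset where $(v_i,u_i)\neq(0,0)$ for every $i$.

\begin{lem}\label{quotient}
There is an affine morphism $\pi:U\to Q$ which is a geometric quotient by $T$, with $Q$ projective over $F$. The map $U(L)\to Q(L)$ is surjective for every field $L\supset F$.
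\end{lem}

\begin{proof}
We take the quotient of geometric invariant theory for the character $\theta=\sum\omega_i$. The linear form $\omega_i\mapsto i(e-i)$ is positive on $\omega_1,\ldots,\omega_{e-1}$ and takes the value $2$ on each $\alpha_i$. So the only invariant functions are the constants, and the quotient is projective.

A point is semistable if and only if $\theta$ lies in the cone spanned by the weights of its nonzero coordinates. It is stable if and only if $\theta$ lies in the interior of this cone. If $(v_i,u_i)=(0,0)$, then every vector in the cone has $\omega_i$-coordinate at most $0$, so the point is unstable.

Now take a point of $U$, and let $S=\{i: v_i=0\}$. Then $u_i\neq0$ for $i\in S$. The principal submatrix of the Cartan matrix indexed by $S$ is a direct sum of Cartan matrices of type $A$, so it has an inverse with nonnegative entries. Hence there are numbers $b_i>0$, for $i\in S$, such that $\sum_{i\in S}b_i\alpha_i$ has $\omega_h$-coordinate $1$ for every $h\in S$. Its other coordinates are at most $0$. Thus $\theta$ is a combination with positive coefficients of the vectors $\alpha_i$ $(i\in S)$ and $\omega_i$ $(i\notin S)$, and these form a basis of $M\otimes\QQ$. So the point is stable. This proves the first assertion.

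Let $m\in Q(L)$, and choose a geometric point of $U$ above it. Let $O\subset U$ be the split torus consisting of the points with the same set of nonzero coordinates. Since $T$ is linearly reductive and $\pi$ is a geometric quotient, $O/T=\Spec F[O]^T$ is a locally closed subscheme of $Q$, and $m$ factors through it. The invariant characters of $O$ are the kernel of a homomorphism to $M$, so they form a direct summand of the character lattice of $O$. Therefore $O\to O/T$ has a section, and $m$ lifts to $O(L)$.
\end{proof}

The functor $E\mapsto(\pi_*E)^T$ is exact and takes $T$-equivariant coherent sheaves on $U$ to coherent sheaves on $Q$. So $\chi^T(E)=\chi(Q,(\pi_*E)^T)$ is additive in exact sequences.

For $\lambda\in M$, let $\OO(\lambda)$ be the equivariant line bundle on $U$ whose invariant sections are the functions of weight $\lambda$. Write $t^\lambda$ for the monomials of the group ring $\ZZ[M]$, and put $t_i=t^{\omega_i}$. In particular $t_0=t_e=1$. Define a linear form
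\[
\langle\ \rangle:\ZZ[M]=\ZZ[t_1^{\pm1},\ldots,t_{e-1}^{\pm1}]\to\ZZ,\qquad \langle t^\lambda\rangle=\chi^T(\OO(-\lambda)).
\]
If $K_\bullet$ is the Koszul complex of functions of weights $\lambda_1,\ldots,\lambda_s$, then additivity gives
\begin{equation}\label{koszul}
\Big\langle t^\lambda\prod_{i=1}^s(1-t^{\lambda_i})\Big\rangle=\sum_i(-1)^i\chi^T\big(H_i(K_\bullet)\otimes\OO(-\lambda)\big).
\end{equation}
Put
\[
\xi_i=1-t_i,\qquad \eta_i=1-t^{\alpha_i}=1-\frac{t_i^2}{t_{i-1}t_{i+1}}\qquad(0<i<e).
\]

\begin{lem}\label{form}
Let $h\in\ZZ[M]$.
\begin{enumerate}
\item $\langle\xi_i^N\eta_i\,h\rangle=0$ for $0<i<e$.
\item Let $\bar h$ be the image of $h$ in $\ZZ[q]/(q^e-1)$ under $t_i\mapsto q^i$. Then $\langle(\xi_1\cdots\xi_{e-1})^Nh\rangle$ is the coefficient of $1$ when $\bar h$ is written in the basis $1,q,\ldots,q^{e-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $h=t^\lambda$. The coordinates of $v_i$ and the function $u_i$ have no common zero on $U$. So their Koszul complex is exact, and (1) follows from \eqref{koszul}.

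The coordinates of $v_1,\ldots,v_{e-1}$ form a regular sequence. Their zero scheme in $U$ is $\Spec F[u_1^{\pm1},\ldots,u_{e-1}^{\pm1}]$, and its quotient by $T$ is $\Spec F$. By \eqref{koszul}, the number in (2) is the number of Laurent monomials in $u$ of weight $-\lambda$. This is $1$ if $\lambda\in\sum\ZZ\alpha_i$, and $0$ otherwise. The surjection $M\to\ZZ/e$ given by $\omega_i\mapsto i$ kills the sublattice $\sum\ZZ\alpha_i$, which has index $e$. So this sublattice is its kernel, and (2) follows.
\end{proof}

\section{Reducing the main theorem to a statement about Laurent polynomials}

Let $X$ be defined by forms $f_1,\ldots,f_c$ of degrees $d_1,\ldots,d_c$. We may assume $c\geq1$. Put $D=\sum d_j$, so that $D<N$. Fix nonzero vectors $v_0,v_e\in F^N$ representing $x$ and $y$.

A point of $U$ with all $u_i=1$ should be thought of as the polynomial map $z\mapsto\sum_{i=0}^ev_iz^i$. We first extend to all of $U$ the equations saying that this map lands in $X$.

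Let $I$ be a multiset of $d$ integers from $[0,e]$, with sum $k$. Write $k=ds+r$ with $0\leq r<d$. Let $B=B(d,k)$ be the multiset consisting of $d-r$ copies of $s$ and $r$ copies of $s+1$, and put
\[
\lambda(d,k)=\sum_{b\in B}\omega_b.
\]
Write $m_I(i)$ for the multiplicity of $i$ in $I$, and $a_+=\max(a,0)$. For $i\in\ZZ$ define
\[
\mu_i(I)=\sum_{b\in I}(i-b)_+-(di-k)_+.
\]

\begin{lem}\label{mu}
\begin{enumerate}
\item $\mu_i(I)\geq0$. Equality holds if and only if all elements of $I$ are at most $i$, or all are at least $i$.
\item $\mu_{i-1}(I)-2\mu_i(I)+\mu_{i+1}(I)=m_I(i)-m_B(i)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $di-k=\sum_{b\in I}(i-b)$. The inequality $\sum(a_b)_+\geq(\sum a_b)_+$ is strict exactly when the $a_b$ include both a positive and a negative number. This proves (1).

By (1), $\mu_i(B)=0$ for every integer $i$. Hence
\[
\mu_i(I)=\sum_{b\in I}(i-b)_+-\sum_{b\in B}(i-b)_+.
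\]
The second difference of $i\mapsto(i-b)_+$ is $1$ at $b$ and $0$ elsewhere, which gives (2).
\end{proof}

For a form $f$ of degree $d$, define polynomials $f_I$ by
\[
f(z_0v_0+\ldots+z_ev_e)=\sum_If_I(v_0,\ldots,v_e)\prod_{b\in I}z_b.
\]
For $0\leq k\leq de$, put
\[
G_{f,k}=\sum_{I\text{ of sum }k}f_I(v_0,\ldots,v_e)\prod_{0<i<e}u_i^{\mu_i(I)}.
\]
By Lemma \ref{mu}(1) this is a polynomial, and $\mu_0(I)=\mu_e(I)=0$. Lemma \ref{mu}(2) then gives
\[
\sum_{0<i<e}\mu_i(I)\alpha_i=\sum_{0<i<e}\big(m_B(i)-m_I(i)\big)\omega_i.
\]
So $G_{f,k}$ has weight $\lambda(d,k)$. Note that $G_{f,0}=f(v_0)$ and $G_{f,de}=f(v_e)$. Both vanish when $f$ is one of the $f_j$.

\begin{defn}
Let $Z_e\subset U$ be the closed subscheme defined by the equations
\[
G_{f_j,k}=0\qquad(1\leq j\leq c,\quad 0<k<d_je).
\]
Let $Y_e=Z_e/T$, a closed subscheme of $Q$. Put
\[
\varepsilon=\prod_{j=1}^c\prod_{k=1}^{d_je-1}\big(1-t^{\lambda(d_j,k)}\big)\in\ZZ[M].
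\]
\end{defn}

\begin{prop}\label{chain}
If $Y_e(L)\neq\emptyset$, then $x$ and $y$ are joined over $L$ by a chain of rational curves in $X$ of degree at most $e$.
\end{prop}

\begin{proof}
Since $\pi$ is a geometric quotient, $\pi^{-1}(Y_e)=Z_e$ as sets. So Lemma \ref{quotient} gives a point $(v,u)\in Z_e(L)$. Call an index $i\in[0,e]$ a \emph{break} if $i=0$, $i=e$ or $u_i=0$. Then $v_i\neq0$ at every break. It suffices to join $[v_h]$ to $[v_{h'}]$ by a rational curve of degree at most $h'-h$, whenever $h<h'$ are consecutive breaks.

Since $u_i\neq0$ for $h<i<h'$, we can choose $\gamma_h,\ldots,\gamma_{h'}\in L^*$ recursively so that
\[
u_i=\gamma_{i-1}\gamma_{i+1}/\gamma_i^2\qquad(h<i<h').
\]
Put $\phi(z)=\sum_{i=h}^{h'}\gamma_iv_iz^{i-h}$.

Let $f$ be one of the $f_j$, let $d$ be its degree, and let $dh\leq k\leq dh'$. A multiset $I$ contributes to $G_{f,k}(v,u)$ only if $\mu_h(I)=\mu_{h'}(I)=0$. By Lemma \ref{mu}(1) and the bounds on $k$, this forces $I\subset[h,h']$. For such $I$ we have $\mu_i(I)=0$ unless $h<i<h'$. Lemma \ref{mu}(2) therefore gives
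\[
\prod_{0<i<e}u_i^{\mu_i(I)}=\prod_{i=h}^{h'}\gamma_i^{\,m_I(i)-m_B(i)}.
\]
Hence the coefficient of $z^{k-dh}$ in $f(\phi(z))$ equals $G_{f,k}(v,u)\prod_{b\in B}\gamma_b$, which is zero. Thus $f_j(\phi)=0$ for all $j$.

After dividing by the greatest common divisor of its coordinates, $\phi$ defines a morphism $\PP^1\to X$ of degree at most $h'-h$. It sends $0$ to $[v_h]$ and $\infty$ to $[v_{h'}]$.
\end{proof}

\begin{lem}\label{divides}
The number $\elw(Y_e)$ divides $\langle\varepsilon h\rangle$ for every $h\in\ZZ[M]$.
\end{lem}

\begin{proof}
Apply \eqref{koszul} to the equations of $Z_e$. The Koszul homology sheaves are equivariant coherent $\OO_{Z_e}$-modules. So each term on the right is the Euler characteristic of a coherent sheaf on $Y_e$.
\end{proof}

The lemma does not require $Y_e$ to have the expected dimension. It leaves us with the following statement, which is proved in the next section.

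\begin{prop}\label{nonzero}
Let $\ell$ be a prime. If $e$ is a power of $\ell$ which is sufficiently large in terms of $\ell$ and $D$, then $\langle\varepsilon h\rangle$ is prime to $\ell$ for some $h\in\ZZ[M]$.
\end{prop}

\begin{lem}\label{reduction}
Proposition \ref{nonzero} implies Theorem \ref{main}.
\end{lem}

\begin{proof}
The construction of Section \ref{quasi} makes sense over $\ZZ$. There the sheaves $(\pi_*\OO(-\lambda))^T$ are flat over $\ZZ$ and their formation commutes with base change, because locally they have bases of monomials. So the form $\langle\ \rangle$ does not depend on $F$. The ideal $\mathfrak{a}_e=\langle\varepsilon\cdot\ZZ[M]\rangle$ of $\ZZ$ thus depends only on $n$, $e$ and the $d_j$.

By Proposition \ref{nonzero}, no maximal ideal of $\ZZ$ contains all the $\mathfrak{a}_e$. Hence $\mathfrak{a}_2+\ldots+\mathfrak{a}_{e_0}=\ZZ$ for some $e_0$. For given $n$ there are only finitely many choices of the $d_j$, so $e_0$ can be taken to depend only on $n$.

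Let $Y$ be the disjoint union of $Y_2,\ldots,Y_{e_0}$. Lemma \ref{divides} gives (1), and Proposition \ref{chain} gives (2).
\end{proof}

\section{Proof of the main theorem}

Fix a prime $\ell$. In this section all Laurent polynomials have coefficients in $\FF_\ell$, and we reduce $\langle\ \rangle$ to a linear form $\FF_\ell[M]\to\FF_\ell$. The prime $\ell$ is unrelated to the characteristic of $F$. Put
\[
(q)_m=\prod_{k=1}^m(1-q^k),\qquad I_i(q)=\frac{\prod_j(q)_{d_ji}}{(q)_i^N}\in\FF_\ell(q).
\]

\subsection{Concentrating the Koszul class at one point}

Let $H\in\FF_\ell[q]$ be the least common denominator of $I_0,\ldots,I_{e-1}$, and put $g_i=HI_i\in\FF_\ell[q]$ for $0\leq i<e$. Let $J\subset\FF_\ell[M]$ be the ideal generated by the elements $\xi_i^N\eta_i$. By Lemma \ref{form}(1), the form $\langle\ \rangle$ vanishes on $J$.

\begin{lem}\label{concentrate}
We have
\[
H(t_1)\,\varepsilon\equiv(\xi_1\cdots\xi_{e-1})^N\,g_{e-1}(t_1)\prod_{j=1}^c\prod_{k=1}^{d_j-1}(1-t_{e-1}^k)\pmod J.
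\]
\end{lem}

\begin{proof}
For $0<i<e$ put
\[
\delta_i=\prod_{j=1}^c\ \prod_{k=d_j(i-1)+1}^{d_ji}\big(1-t^{\lambda(d_j,k)}\big).
\]
This lies in $R_i=\FF_\ell[t_1^{\pm1},\ldots,t_i^{\pm1}]$. We prove by induction that for $0\leq i<e$,
\begin{equation}\label{induction}
H(t_1)\,\delta_1\cdots\delta_i\equiv(\xi_1\cdots\xi_i)^Ng_i(t_1)\pmod J.
\end{equation}
For $i=0$ both sides are $H(t_1)$.

Let $i>0$, and let $\rho:R_i\to\FF_\ell[q^{\pm1}]$ be the homomorphism $t_s\mapsto q^s$. The relations $\eta_1=\ldots=\eta_{i-1}=0$ say precisely that $t_s=t_1^s$ for $s\leq i$. So $\eta_1,\ldots,\eta_{i-1}$ generate the kernel of $\rho$. Since $\rho(t^{\lambda(d,k)})=q^k$ for $k\leq di$, we have
\[
\rho\big(g_{i-1}(t_1)\delta_i\big)=g_{i-1}(q)\prod_j\frac{(q)_{d_ji}}{(q)_{d_j(i-1)}}=(1-q^i)^Ng_i(q)=\rho\big(\xi_i^Ng_i(t_1)\big).
\]
Thus $g_{i-1}(t_1)\delta_i-\xi_i^Ng_i(t_1)$ lies in the ideal $(\eta_1,\ldots,\eta_{i-1})$. Its product with $(\xi_1\cdots\xi_{i-1})^N$ therefore lies in $J$. Together with \eqref{induction} for $i-1$, this proves \eqref{induction} for $i$.

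The factors of $\varepsilon$ which do not occur in $\delta_1\cdots\delta_{e-1}$ are those with $k=d_j(e-1)+r$ and $0<r<d_j$. Since $t_e=1$, they are the elements $1-t_{e-1}^{d_j-r}$. So the lemma follows from \eqref{induction} for $i=e-1$.
\end{proof}

\subsection{The order of the pole at $q=1$}

In $\FF_\ell[q]$, the order of vanishing of $1-q^k$ at $q=1$ is the largest power of $\ell$ dividing $k$. This equals $\sum_{\ell^b\mid k}\varphi(\ell^b)$, where $\varphi$ is Euler's function and $b\geq0$. So $(q)_m$ vanishes to order
\[
\sigma(m)=\sum_{b\geq0}\varphi(\ell^b)\lfloor m/\ell^b\rfloor.
\]
The order of the pole of $I_i$ at $q=1$, counted negatively for a zero, is
\[
\nu(i)=N\sigma(i)-\sum_j\sigma(d_ji).
\]

\begin{lem}\label{log}
The ratio $\sigma(s)/(s+1)$ tends to infinity with $s$.
\end{lem}

\begin{proof}
If $\ell^b\leq s$, then $s+1\leq\ell^b(\lfloor s/\ell^b\rfloor+1)\leq2\ell^b\lfloor s/\ell^b\rfloor$. Also $\varphi(\ell^b)\geq\ell^b/2$. So each $b$ with $\ell^b\leq s$ contributes at least $(s+1)/4$ to $\sigma(s)$.
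\end{proof}

In particular
\[
\kappa=\max_{s\geq0}\big(D^3(s+1)-\sigma(s)\big)
\]
is finite. It depends only on $\ell$ and $D$. The next lemma is the only step in the proof of Theorem \ref{main} which uses the inequality $D<N$.

\begin{lem}\label{pole}
If $e=\ell^a$, then $\nu(i)\leq\nu(e-1)+\kappa$ for all $0\leq i<e$.
\end{lem}

\begin{proof}
Put $s=e-1-i$. Let $A_b$ be the number of multiples of $\ell^b$ in $[i+1,e-1]$, and let $B_{b,j}$ be the number of multiples of $\ell^b$ in $[d_ji+1,d_j(e-1)]$. Then
\[
\nu(e-1)-\nu(i)=\sum_{b\geq0}\varphi(\ell^b)\Big(NA_b-\sum_jB_{b,j}\Big).
\]
We make three observations.

First, $A_b=\lfloor s/\ell^b\rfloor$. For $b\leq a$ this follows from the substitution $k\mapsto e-k$. For $b>a$ both sides are zero.

Second, the interval defining $B_{b,j}$ contains $d_js$ integers, so
\[
B_{b,j}\leq\lceil d_js/\ell^b\rceil\leq d_j(A_b+1).
\]

Third, $B_{b,j}=0$ unless $\ell^b<D^2(s+1)$. Indeed, let $k$ be a multiple of $\ell^b$ in that interval. Then $k'=d_je-k$ satisfies $0<k'<D(s+1)$. If $b\leq a$, then $\ell^b$ divides $k'$, so $\ell^b<D(s+1)$. If $b>a$, then $e$ divides $k'$, so $e<D(s+1)$ and
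\[
\ell^b\leq k<De<D^2(s+1).
\]

Combining these observations with $\sum_{b\leq m}\varphi(\ell^b)=\ell^m$, we get
\begin{align*}
\nu(e-1)-\nu(i)&\geq(N-D)\sigma(s)-D\sum_{\ell^b<D^2(s+1)}\varphi(\ell^b)\\
&\geq\sigma(s)-D^3(s+1)\geq-\kappa.\qedhere
\end{align*}
\end{proof}

We can now prove Proposition \ref{nonzero}. By Lemma \ref{reduction}, this completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Proposition \ref{nonzero}]
Let $e$ be a power of $\ell$ with $e>\kappa+D^2$. Consider the Laurent polynomial
\[
g(q)=g_{e-1}(q)\prod_{j=1}^c\prod_{k=1}^{d_j-1}(1-q^{-k}).
\]
Since $\nu(0)=0$, the polynomial $H$ vanishes at $q=1$ to order exactly $\max_{0\leq i<e}\nu(i)$. By Lemma \ref{pole}, $g_{e-1}=HI_{e-1}$ vanishes there to order at most $\kappa$. The double product vanishes to order at most $\sum d_j^2\leq D^2$. So $g$ vanishes at $q=1$ to order less than $e$.

Since $q^e-1=(q-1)^e$ in $\FF_\ell[q]$, the image of $g$ in $\FF_\ell[q]/(q^e-1)$ is nonzero. Hence there is an integer $r$ such that the coefficient of $1$ in the image of $q^rg$ is nonzero.

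In this quotient ring $t_{e-1}$ maps to $q^{-1}$. So by Lemma \ref{concentrate} and Lemma \ref{form}, that coefficient is $\langle t_1^rH(t_1)\varepsilon\rangle\in\FF_\ell$. Take for $h$ any lift of $t_1^rH(t_1)$ to $\ZZ[M]$.
\end{proof}

\section{$R$-equivalence and zero-cycles}

Both corollaries of the introduction come from the following statement.

\begin{thm}\label{local}
Let $X$ be as in Theorem \ref{main}, and assume that $F$ is strongly $C_1^0$ at $\ell$.
\begin{enumerate}
\item $X$ has a closed point of degree prime to $\ell$.
\item Any two points of $X(F)$ are joined by a chain of rational curves of degree at most $e_0$ over a finite extension of degree prime to $\ell$.
\item $A_0(X)\otimes\ZZ_{(\ell)}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\chi(\PP^n,\OO(-k))=0$ for $0<k\leq n$. So the Koszul complex of $f_1,\ldots,f_c$ on $\PP^n$ has Euler characteristic $1$. Its homology sheaves are coherent sheaves on $X$. Thus $\elw(X)=1$, which gives (1).

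For (2), take the residue field of a closed point of degree prime to $\ell$ on the scheme $Y$ of Theorem \ref{main}.

For (3), note first that every algebraic extension of $F$ is strongly $C_1^0$ at $\ell$. Indeed, a proper scheme and a coherent sheaf on it descend to a finite subextension, and a zero-cycle keeps its degree under base change.

Let $F'$ be a maximal algebraic extension of $F$ all of whose finite subextensions have degree prime to $\ell$. Every finite extension of $F'$ has degree a power of $\ell$. By (1) there is a point $x_0\in X(F')$. Let $P$ be a closed point of $X_{F'}$ with residue field $L$. By (2) applied over $L$, the tautological $L$-point over $P$ is $R$-equivalent to $x_0$ over $L$ itself. Pushing forward gives
\[
[P]=[L:F']\,[x_0]\quad\text{in }CH_0(X_{F'}).
\]
Hence $A_0(X_{F'})=0$. So every class in $A_0(X)$ vanishes over a finite extension of degree prime to $\ell$, and it is killed by that degree.
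\end{proof}

\begin{proof}[Proof of Corollary \ref{charp}]
By Lemma \ref{perfect}, Theorem \ref{local} applies with $\ell=p$ over the perfect closure of $F$. So the two points are joined by a chain over a finite extension $L$ of the perfect closure, of degree prime to $p$. This chain is defined over a finite extension of $F$ inside $L$, whose separable degree is prime to $p$. This proves (1).

Part (2) is Theorem \ref{local}(3). In (3), the field $F$ has no nontrivial finite extension of degree prime to $p$, so the claim follows from parts (1) and (2) of Theorem \ref{local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c10}]
Apply Theorem \ref{local} at every prime $\ell$.
\end{proof}

\section{Remarks on the product trick}

In Section 7 of \cite{TZ}, two sections of a fibration over a curve are joined by ruled surfaces in two situations. For rationally connected fibers this is done after a base change over which one has no control. For $\sum d_j^2\leq n$ it is done with no base change. Theorem \ref{main} gives some control of the base change throughout the Fano range, however singular the fibration is.

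\begin{prop}\label{product}
Let $C$ be a smooth connected curve over an algebraically closed field $k$. Let $\mathcal{X}\subset C\times\PP^n$ be a closed subscheme whose generic fiber is defined by equations of degrees $d_j$ with $\sum d_j\leq n$. Let $s_0,s_1$ be two sections of $\mathcal{X}\to C$. Call a finite cover $C'\to C$ by a smooth connected curve \emph{admissible} if $s_0$ and $s_1$ are joined over $k(C')$ by a chain of rational curves of degree at most $e_0$.
\begin{enumerate}
\item If $k$ has characteristic $p>0$, there is an admissible cover of separable degree prime to $p$.
\item If $k$ has characteristic $0$, then for every closed point $P\in C$ and every prime $\ell$ there is an admissible cover with a point over $P$ whose ramification index is prime to $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is Corollary \ref{charp}(1) for $F=k(C)$.

For (2), let $F$ be the fraction field of the henselization of $\OO_{C,P}$. By Theorems \ref{elw} and \ref{local}, the chain exists over an extension $L/F$ of degree prime to $\ell$. Since $L$ is algebraic over $k(C)$, the chain is defined over a finite subextension $k(C')\subset L$. The valuation of $L$ determines a point of $C'$ over $P$, and its ramification index divides $[L:F]$.
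\end{proof}

\begin{rem}\label{sharp}
Theorem \ref{main} is sharp in two respects.

It fails for $\sum d_j=n+1$, for every $n\geq2$. Take a smooth plane cubic in $\PP^n$, defined by one cubic equation and $n-2$ linear ones, with two distinct rational points. They are not $R$-equivalent over any extension, so condition (2) forces $Y$ to be empty.

Also, one cannot ask for a zero-cycle of degree one on $Y$. Take a smooth real cubic surface whose real locus is disconnected, and two real points in different components. They are not $R$-equivalent over $\mathbb{R}$, because $\PP^1(\mathbb{R})$ is connected. So any $Y$ satisfying (2) has no real point, and all its zero-cycles have even degree.
\end{rem}

\end{document}
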